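\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\bC{\overline{\C}}

\title[Locally univalent functions with real zeros and poles]
{Locally univalent functions with real zeros and poles,
without quasiconformal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergweiler, Eremenko and Rempe proved that a symmetric local homeomorphism $F$
from the plane to the sphere, with only real zeros and poles and with finitely many
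singularities over finite non-zero values, is of parabolic type. They also found the
order and the indicator of the coefficient of the associated equation $w''+Aw=0$.
We give a short proof of their theorem. By attaching half-planes to the Riemann
surface of $\log F$, we write $F=\exp\circ g\circ\psi$ in a half-plane or a slit plane,
where $g'=e^p$ with a polynomial $p$ and where $\psi$ is a conformal map.
Both the type and the growth are obtained from this formula.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}
Let $A$ be an entire function, and let $w_1,w_2$ be solutions of
\begin{equation}\label{ode}
w''+Aw=0
\end{equation}
with $w_1w_2'-w_1'w_2=1$. Then $F=w_2/w_1$ is a locally univalent meromorphic
function, and every such function comes from an equation of this form.
The product $E=w_1w_2$ is called a \emph{Bank--Laine function}. It satisfies
\begin{equation}\label{AE}
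E=\frac{F}{F'}\qquad\text{and}\qquad
4A=-2\frac{E''}{E}+\left(\frac{E'}{E}\right)^2-\frac1{E^2};
\end{equation}
see~\cite{Laine}. The two solutions have only real zeros exactly when
the zeros and poles of $F$ are real.

This is a strong restriction on~$A$. Hellerstein, Shen and
Williamson~\cite[Theorem~3]{HSW} showed that it rules out non-constant polynomials.
For transcendental $A$ and real $E$ of finite order with infinitely many zeros,
Langley~\cite{L1,L2} found sharp lower bounds for their exponent of convergence
$\lambda(E)$, namely $3/2$ if they are positive and $3$ if they are
unbounded in both directions. He also showed that $F^{-1}$ then has finitely many
singularities over $\C^*=\C\setminus\{0\}$ and infinitely many over $0$ or $\infty$
\cite[Proposition~2.1]{L2}. Starting from this topological property, and with no
assumption on growth, Bergweiler, Eremenko and Rempe~\cite{BER} determined the orders
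$\rho(E)$ and $\rho(A)$ exactly. Our purpose is to give a simpler proof of their main theorem.

Its statement requires some terminology. A map $F$ is \emph{symmetric} if
$F(\overline z)=\overline{F(z)}$. An infinite discrete subset of $\R$ is \emph{two-sided}
if it is unbounded in both directions, and \emph{one-sided} otherwise.
A \emph{singularity} of $F^{-1}$ over $a\in\bC$ is a choice of a component $U(D)$
of $F^{-1}(D)$ for each disk $D$ about $a$, such that the sets $U(D)$ decrease
with $D$ and have empty intersection; see~\cite{BE}. The points over which there are
singularities are the asymptotic values of~$F$. An entire function $f$ of order $\rho$ has
\emph{completely regular growth}, with \emph{indicator} $h_f\not\equiv0$, if
\[
\log|f(re^{i\theta})|=h_f(\theta)r^\rho+o(r^\rho)\quad\text{as } r\to\infty
\]
outside a union of disks, where the radii of the disks with centers in $\{|z|\le r\}$
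have sum~$o(r)$.

The following result is \cite[Theorem~1.3]{BER}.

\begin{theorem}\label{main}
Let $F\colon\C\to\bC$ be a symmetric local homeomorphism whose zeros and poles are real.
Assume that $F^{-1}$ has $m<\infty$ singularities over $\C^*$ and infinitely many
over $0$ or~$\infty$. Then $F_0=F\circ\phi$ is meromorphic for some symmetric
homeomorphism $\phi\colon\C\to\C$. The entire functions $E$ and $A$ associated with $F_0$
by~\eqref{AE} satisfy the following.
\begin{enumerate}
\item[$(i)$] If the set of zeros and poles is finite, then $\rho(E)=m\ge1$.
\item[$(ii)$] If it is infinite and one-sided, then $m\ge2$ and $\lambda(E)=\rho(E)=m-1/2$.
\item[$(iii)$] If it is two-sided, then $m$ is even, $m\ge4$ and $\lambda(E)=\rho(E)=m-1$.
\item[$(iv)$] Both $E$ and $A$ have order $\rho=\rho(E)$ and completely regular growth, and
\[
h_A=2\max\{-h_E,0\}.
\]
In case $(i)$ we have $h_E(\theta)=c\cos\rho\theta$ with $c\in\R\setminus\{0\}$.
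In case $(ii)$ there is $c>0$ such that $h_E(\theta)=c\sin(\rho|\theta|)$ for $|\theta|\le\pi$
if the zeros are bounded below, and $h_E(\theta)=c\sin(\rho|\theta-\pi|)$ for
$|\theta-\pi|\le\pi$ if they are bounded above. In case $(iii)$ both formulae hold.
\item[$(v)$] Every value of $m$ permitted by $(i)$--$(iii)$ is attained.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in~\cite{BER} cuts the surface of $F$ into $m$ pieces, classifies them,
builds a quasiregular model of each, glues the models together and
applies the Teichm\"uller--Wittich--Belinskii theorem. We cut only along the real axis,
and we change neither the map nor the conformal structure. One half of the surface
of $\log F$ is embedded in a surface with only \emph{finitely many} singularities, to which a
classical theorem of Nevanlinna~\cite{Nev32} applies. We include a proof of the case of that theorem
which is needed. Line complexes and quasiconformal maps are not used,
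and no result of~\cite{BER} is assumed.
\end{remark}

\begin{remark}
The idea of writing a real function in a half-plane as a known function
of a conformal map is old. An example is the comb representation of
MacLane and Vinberg; see the survey~\cite{Er21}. A recent example, with the modular
function as the outer factor, is in~\cite{Er26}. In our case the outer factor depends on $F$
and is obtained by enlarging the surface. From~\cite{BER} we take the examples for
cases $(i)$ and $(ii)$ and the final passage from $E$ to~$A$.
\end{remark}

Section~\ref{prelim} contains classical material, and section~\ref{examples} gives
the examples for part~$(v)$ and an outline of the remaining argument.
In section~\ref{begin} we construct the embedding and deduce the existence of
$\phi$ as well as part~$(i)$. Parts $(ii)$--$(iv)$ are proved in section~\ref{end}.

\section{Preliminaries for the proof of Theorem~\ref{main}}\label{prelim}
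We write $H$ for the upper half-plane and $D(a,r)$ for the open disk with center $a$ and radius~$r$.

\subsection{Tracts}\label{tracts}
Let $F$ be a locally univalent meromorphic function in a disk or in the plane, with
finitely many asymptotic values. Then $F$ is a covering over the complement of these
values; see \cite[Chapter~XI]{Nev70}. Let $D$ be a Jordan domain which contains $a$
and no other asymptotic value. A component $U$ of $F^{-1}(D)$ is then either mapped
conformally onto $D$, or it is a universal covering of $D\setminus\{a\}$.
In the second case we call $U$ a \emph{tract} over~$a$. These tracts are in one-to-one
correspondence with the singularities over~$a$. If $D=D(a,r)$, then $\log(F-a)$ maps a
tract conformally onto a left half-plane.

In both cases $U$ is simply connected. So if $F$ and $D$ are symmetric and $U$ meets~$\R$,
then $U\cap\R$ is an interval which divides $U$ into two symmetric halves.

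\subsection{Primitives}
Let $p$ be a polynomial of degree $n\ge1$ with leading term $p_0$, and let $Q\not\equiv0$
be a polynomial. The rays from the origin on which $p_0>0$ or $p_0<0$ will be called
\emph{positive} and \emph{negative rays}, respectively. They alternate at angles $\pi/n$.
The next two lemmas are well known.

\begin{lemma}\label{prim}
Let $W$ be the sector of opening $5\pi/(2n)$ bisected by a negative ray, with a large disk
about $0$ removed. (For $n=1$ it lies on the surface of the logarithm.)
Then every primitive $g$ of $e^p/Q$ in $W$ has the form
\begin{equation}\label{bq}
g=b+e^{q},\quad\text{where } b\in\C \text{ and } q(z)=p(z)+O(\log|z|).
\end{equation}
\end{lemma}
\begin{proof}
In the variable $s=-p(z)$ we have $dg=\varphi(s)e^{-s}ds$, where
$\varphi(s)\sim Cs^\nu$ for $|\arg s|\le4\pi/3$, with constants $C\neq0$ and $\nu$.
If $b$ is the limit of $g$ along the negative ray, then
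$b-g=e^{-s}\int\varphi(s+u)e^{-u}du$, the integral being taken over
the ray $\arg u=\pm2\pi/5$ with the sign of $\arg s$. On this ray $|s+u|$ is comparable to
$|s|+|u|$. By dominated convergence the integral is asymptotic to $\varphi(s)$.
\end{proof}

\begin{lemma}\label{count}
Let $F$ be a locally univalent meromorphic function in $\C$ with $F'/F=e^p/Q$.
Then $F^{-1}$ has exactly $n$ singularities over $\C^*$, and the negative rays are asymptotic
curves for them. In the direction of each positive ray there are asymptotic curves for
infinitely many singularities over $0$ and over~$\infty$.
\end{lemma}
\begin{proof}
In each sector $W$ we have $\log F=b+e^q$ with $q\sim p_0$. In particular,
$F\to e^b$ uniformly in a narrow sector about the negative ray.

Let $U=U(D)$ belong to a singularity over $a\in\C^*$. For small $D$, the set $U$
avoids any given compact set and $\log F$ varies by less than $1$ in~$U$.
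Then $U$ meets no positive ray. Indeed, at a point $z_1$ far out on such a ray $|e^q|$
is large. Along a curve in $U$ starting at $z_1$ we would therefore have $|q-q(z_1)|<1$ as long as
the curve stays in~$W$. Since $q\sim p_0$, the curve could neither leave $W$ nor
tend to $\infty$, although $U$ is unbounded.

So $U$ lies between two consecutive positive rays, and hence in a single~$W$.
On an asymptotic curve in $U$, the function $e^q$ has a finite limit while $q\to\infty$.
This limit must be~$0$, so $a=e^b$. Thus $F$ has finitely many asymptotic values, and for
small $D$ the set $U$ is a tract. It contains a curve on which $\im q$ is constant and
$\re q\to-\infty$. This curve eventually stays in the narrow sector about the negative ray,
so $U$ contains the tail of that ray. The first statement follows.

Near a positive ray, $s=q(z)$ is a conformal coordinate whose range contains
a sector about the positive axis, and $F=\exp(b+e^s)$ in this coordinate. The half-lines
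$\im s\in\pi\Z$ are asymptotic curves for $\infty$ and $0$ in turn. They define different
singularities, as $|F|$ is constant on the half-lines midway between them.
\end{proof}

\subsection{Surfaces with finitely many singularities}
The following result is due to Nevanlinna~\cite{Nev32}; for this formulation see
\cite[Theorem~1.1]{BP}. The proof below is a version of the length--area method applied to this
problem by Ahlfors~\cite{Ahl32}. The function $\tau$ is a variant of the exhaustion
function of Kobayashi and Nevanlinna described in~\cite{BP}.

\begin{proposition}\label{nev}
Let $Y$ be a simply connected open Riemann surface and let $g\colon Y\to\C$ be holomorphic
and locally univalent. Suppose that $g^{-1}$ has $n<\infty$ singularities over points of~$\C$.
Then $Y$ can be identified conformally with $\C$, and $g'=e^p$ with a polynomial $p$ of degree~$n$.
\end{proposition}
\begin{proof}
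Let $Y=D(0,R)$ with $R\le\infty$. If $n=0$, then $g$ is a covering of $\C$ and hence
bijective. So let $n\ge1$. After multiplying $g$ by a constant, we may assume that the
imaginary parts of distinct finite asymptotic values differ by more than~$2$.
Let $U_1,\dots,U_n$ be the tracts, with $U_j$ lying over $D(b_j,1)$.

Slit the plane along the rays $b_j+[0,\infty)$. Each component of the preimage of the slit plane is
mapped conformally onto it and will be called a \emph{sheet}. The sheets which meet $U_j$ form a sequence
$V_{j,k}$, $k\in\Z$. Here $V_{j,k}$ and $V_{j,k+1}$ are joined along a lift $\ell_{j,k}$ of the open slit,
which is a crosscut of $Y$ and meets no $U_i$ with $i\ne j$. If a sheet meets no tract over $b_j$, then the
corresponding branch of $g^{-1}$ is regular at $b_j$ and hence along the whole slit.
As $g$ is not bijective, every sheet meets some~$U_j$.

For $i\ne j$, at most one sheet meets both $U_i$ and $U_j$. Otherwise we could pass from one such
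sheet to another within $U_i$ and return within $U_j$. This would give a closed curve which crosses some
$\ell_{i,k}$ exactly once. Hence there is $k_0\ge1$ such that $V_{j,k}$ meets only $U_j$ if $|k|\ge k_0$.
Thus $Y$ consists of the closures of finitely many sheets and of the $2n$ \emph{ends}
$\bigcup_{\pm k\ge k_0}\overline{V_{j,k}}$. Each end is mapped conformally by $\log(g-b_j)$ onto a
half-plane bounded by a horizontal line.

Let $\tau$ be the maximum of the following functions, the last two kinds being extended by zero:
the constant $1$; the function $\log|g|$; the function $-\log|g-b_j|$ on each $U_j$; and,
on each end, the distance of $\log(g-b_j)$ from the boundary line.
Then $\tau$ is continuous and subharmonic. For $t\ge2$ the set $\{\tau\le t\}$ is compact
and meets $O(t)$ sheets. Almost everywhere on this set, $|\nabla\tau|$ is either $0$ or $|g'|/|g-b|$, where
$b\in\{0,b_1,\dots,b_n\}$ and $e^{-t}\le|g-b|\le Ce^t$. So each sheet contributes $O(t)$ to the
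Dirichlet integral of $\tau$ over $\{\tau\le t\}$, which is therefore $O(t^2)$.
Summing over dyadic ranges of $\tau$ we obtain
\begin{equation}\label{dir}
\iint_{\{\tau\le t\}}|\nabla\log\tau|^2\,dx\,dy=O(\log t).
\end{equation}

Fix $r_0\in(0,R)$ and let $t_0$ be the maximum of $\tau$ on $\{|z|\le r_0\}$. Suppose that $\tau(z_1)>t>t_0$.
Truncate $\log\tau$ at the levels $\log t_0$ and $\log t$, and extend it by $\log t$ outside~$Y$.
The resulting function equals $\log t_0$ for $|z|\le r_0$. By the maximum principle it equals $\log t$
on an unbounded connected set containing~$z_1$. By Gr\"otzsch's theorem
\cite[\S\S~II.1--2]{LV}, the Dirichlet integral of such a function is at least
$2\pi(\log t-\log t_0)^2/\log(4|z_1|/r_0)$. Comparison with~\eqref{dir} gives
\[
\log\tau(z_1)=O\bigl(\log(4|z_1|/r_0)\bigr)\quad\text{as }\tau(z_1)\to\infty.
\]
Since $\tau$ is unbounded, $R=\infty$. Since $\log|g|\le\tau$, the order of $g$ is finite. So
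$g'=e^p$ with a non-constant polynomial $p$, and Lemma~\ref{count} applied to $e^g$ shows that $\deg p=n$.
\end{proof}

\subsection{Two results on growth}
The first is a form of Ahlfors' criterion for the existence of an angular derivative~\cite{Ahl30}.

\begin{lemma}\label{angular}
Let $0<\beta<2\pi$ and let $\chi$ map a domain $\Omega\subset\C^*$ conformally onto~$H$.
Suppose that $\Omega$ contains a translate $\xi_0+\Sigma$ of the sector $\Sigma=\{0<\arg\xi<\beta\}$ and that
$\chi\to\infty$ along the bisector $\Gamma$ of this translate. For large $t$, let $\sigma_t$ be the arc of
$\Omega\cap\{|\xi|=t\}$ which meets~$\Gamma$. Suppose that its angular measure satisfies
$\theta(t)\le\beta+O(t^{-\delta})$ for some $\delta>0$. Then there is $c>0$ such that
$\chi^{-1}(w)\sim cw^{\beta/\pi}$ as $w\to\infty$ in any closed subsector of~$H$.
\end{lemma}
\begin{proof}
By the Julia--Wolff theorem, a holomorphic map $u\colon H\to H$ satisfies
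$u(w)/w\to c_0\in[0,\infty)$ as $w\to\infty$ in closed subsectors. With
$u(w)=\chi(\xi_0+w^{\beta/\pi})$ we find that $\chi(\xi)=(c_0+o(1))\xi^{\pi/\beta}$ in closed
subsectors of~$\Sigma$. By Rouch\'e's theorem it is enough to show that $c_0>0$.

Complete the tail of $\Gamma$ by a bounded arc to a crosscut of $\Omega$. At the finite end of this crosscut
$\chi$ has a limit $x_0\in\R$. For large $t$ the arc $\sigma_t$ crosses it exactly once and so separates
its ends. Now $\log(\chi-x_0)$, as a function of $\log\xi$, is a conformal map onto a strip of width $\pi$
which sends these ends to $\mp\infty$. In this situation the Ahlfors distortion theorem
(\cite{Ahl30}, \cite[Chapter~IV]{Nev70}) says that
\[
\inf_{\sigma_t}\log|\chi-x_0|-\sup_{\sigma_{t_0}}\log|\chi-x_0|\ge\pi\int_{t_0}^t\frac{ds}{s\,\theta(s)}-4\pi
\]
whenever the integral exceeds~$2$. The right side is at least $(\pi/\beta)\log t-O(1)$, so $c_0>0$.
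\end{proof}

\begin{lemma}\label{crg}
Let $f$ be an entire function of finite order, let $\rho>0$, and let $h$ be a continuous $2\pi$-periodic
function which is positive somewhere. If $r^{-\rho}\log|f(re^{i\theta})|\to h(\theta)$ as $r\to\infty$
on all but finitely many rays, then $f$ has order $\rho$ and completely regular growth, and $h_f=h$.
\end{lemma}
Indeed, $\log|f(z)|\le O(|z|^\rho)$ by the Phragm\'en--Lindel\"of principle. The conclusion then holds because the
indicator is continuous and the rays of completely regular growth form a closed set
\cite[\S~III.1]{Levin}.

\section{Examples, and plan of the proof}\label{examples}
For part $(v)$ it suffices to construct local homeomorphisms satisfying the hypotheses,
since the rest of the theorem turns them into meromorphic functions.

\subsection{No zeros and poles}
By Lemma~\ref{count}, the function $\exp\int_0^z\exp(t^m)\,dt$ is an example for case $(i)$, for any $m\ge1$.

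\subsection{One-sided sequences}
This example is from \cite[\S~5.2]{BER}. Let $m\ge2$, put $k=2m-2$ and
\[
\Phi(z)=cz\exp\int_0^z\frac{e^{-t^k}-1}{t}\,dt,\quad\text{so that}\quad
\frac{\Phi'(z)}{\Phi(z)}=\frac{e^{-z^k}}{z}.
\]
We choose $c>0$ such that the odd function $\Phi$ maps $\R$ increasingly onto $(-1,1)$.
Define $\sigma\colon\R\to\R$ by $\tanh\sigma=\Phi$, and put
\[
F(x+iy)=\begin{cases} i\Phi(y-ix)&\text{if } x\le0,\\ \tan(x+i\sigma(y))&\text{if } x\ge0.\end{cases}
\]
The two expressions preserve orientation and agree for $x=0$. So $F$ is a symmetric local homeomorphism,
and its zeros and poles are the non-negative multiples of $\pi/2$.
By Lemma~\ref{count}, the open left half-plane contains $m-2$ tracts over points of $\C^*$, and infinitely many
singularities over $0$ and $\infty$ have asymptotic curves there.
A component of the preimage of a small disk which meets the imaginary axis consists either of two
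half-disks or, over $\pm i$, of two halves of tracts. The open right half-plane contains no tract.
Thus there are $m$ singularities over~$\C^*$.

\subsection{Two-sided sequences}
Let $m=2n$ with $n\ge2$, and put $g(z)=\int_0^z\exp(t^n)\,dt$. Choose $L$ larger than the supremum of
$|g|$ on the negative rays. Then $\{|g|>L\}$ has at least two components, and they are tracts.
Let $T$ be one of them. Its complement is homeomorphic to a closed half-plane.
The function $F_1=i\exp(g/L)$ maps $\partial T$ as a universal covering onto the Jordan curve
$J=\{ie^w\colon|w|=1\}\subset H$, and it maps nearby points of $\C\setminus\overline T$ to the inside of~$J$.

Let $F_2$ be a symmetric universal covering from the strip $\{|\im z|\le1\}$ onto the closed annulus in $\bC$
between $J$ and its mirror image, with $\{\im z=1\}$ going to~$J$.
Identify $\C\setminus T$ with $\{\im z\ge1\}$ by a homeomorphism such that $F_1=F_2$ on the boundary line,
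and extend by symmetry. We obtain a symmetric local homeomorphism $F$ whose zeros and poles form a two-sided real sequence.

A neighborhood of the strip is mapped as a covering onto a slightly larger annulus, so every asymptotic
curve eventually avoids the strip. The singularities over $\C^*$ are therefore the $n$ singularities
of $F_1^{-1}$ and their mirror images. Any tract of $g$ over $\infty$ other than $T$ contains infinitely many
tracts of $F$ over $0$ and~$\infty$. This proves~$(v)$.

\subsection{Plan of the proof}
In the upper half-plane, or in the plane slit along a ray containing the zeros and poles,
$\log F$ is single-valued. It maps each real interval between a zero and a pole onto a full horizontal line.
Attaching a half-plane along each of these lines creates no singularities over finite values, so
Proposition~\ref{nev} applies to the enlarged surface, which is thus a plane. When there are infinitely many
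zeros and poles, the attached half-planes essentially fill one of the $n$ sectors where $e^p$ is large.
The original domain is then close to a sector of opening $2\pi-\pi/n$, and this angle determines the order.

\section{First part of the proof: Attaching half-planes}\label{begin}

\subsection{The enlarged surface}
We pull back the conformal structure of the sphere by~$F$. Complex conjugation is anticonformal for this
structure. So the uniformization theorem gives a symmetric homeomorphism $\phi$ from $X=D(0,R)$ onto $\C$,
where $R\le\infty$, such that $F\circ\phi$ is meromorphic. We may prescribe $\phi(0)\in\R$ and
take $\phi$ increasing on the real axis. From now on we write $F$ for $F\circ\phi$, and $Z$ for
its set of zeros and poles. In case $(ii)$, passing to $F(-z)$ if necessary,
we assume that $0$ is the smallest element of~$Z$. Put
\[
G=\begin{cases}X&\text{if } Z=\emptyset,\\ X\setminus[0,R)&\text{in case }(ii),\\
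X\cap H&\text{otherwise.}\end{cases}
\]
Then $G$ is simply connected and free of zeros and poles. Let $f$ be a branch of $\log F$ in~$G$.

The points of $Z$ divide $X\cap\partial G$ into open intervals, which we call \emph{edges}. In case $(ii)$ the
two sides of the slit are counted separately. Let $\widehat G$ be the bordered surface consisting of $G$ and
the edges. On an edge $e$ the function $F$ is real and strictly monotone, and at least one endpoint of $e$
is in~$Z$. Hence $f$ maps $e$ homeomorphically onto a horizontal line or half-line,
and it maps nearby points of $G$ to one side of it. If both endpoints are in $Z$, then one is a zero and the other is a pole, and
$f(e)$ is a full line. So half-lines can occur only in case~$(i)$.

Along each edge $e$ we attach a closed half-plane $P_e$ to $\widehat G$ and extend $f$ to it as follows.
\begin{itemize}
\item If $f(e)$ is a line, then $P_e$ is the half-plane on the other side of this line, and the extension is the identity.
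\item If $f(e)=\{b\pm t\colon t>0\}$, then the extension is $\zeta\mapsto b\pm e^\zeta$. Here $P_e$ is the upper or the
lower $\zeta$-half-plane, chosen such that points near its boundary are mapped to the other side of~$f(e)$.
\end{itemize}
We obtain a simply connected surface $Y$ and a local homeomorphism $g\colon Y\to\C$ extending~$f$.
We give $Y$ the conformal structure in which $g$ is holomorphic. Note that $\widehat G$ is closed in $Y$
and that the family of the $P_e$ is locally finite.

\begin{lemma}\label{sing}
The number $n$ of singularities of $g^{-1}$ over points of $\C$ is at most~$m$. In case $(ii)$ we have $m=n$,
and in case $(iii)$ we have $m=2n$. In these two cases the tracts of $g$ over small disks in $\C$ lie in~$G$.
\end{lemma}
\begin{proof}
Let $b\in\C$. Choose a disk $B$ centered at $b$ so small that $\exp$ is injective on $B$, that $\exp B$
contains no asymptotic value of $F$ other than possibly $e^b$, and that $\exp B$ meets $\R$ only if $e^b$ is real.
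Let $V$ be a component of $g^{-1}(B)$.

If $V$ meets no edge, then either $V$ lies in some $P_e$ and is mapped conformally onto $B$, or $V$ lies in $G$
and is a component of $F^{-1}(\exp B)$.

Suppose that $V$ meets an edge~$e$. Then $\exp B$ is symmetric. Let $U$ be a component of $F^{-1}(\exp B)$
meeting $V\cap e$. By \S~\ref{tracts}, the edge $e$ cuts $U$ into two halves, one of which adjoins $e$ in~$\widehat G$.
If $U$ is not a tract, then $f(e)$ contains a diameter of~$B$. If $U$ is a tract, then $f(e)$ is a
half-line ending at~$b$. In either case $P_e$ supplies an exact copy of the other half of~$U$.
So $g$ maps $V$ in the same way as $\log F$ maps~$U$.

Thus the tracts of $g$ over finite values correspond bijectively to those tracts of $F$ over
points of $\C^*$ which meet~$G$. In cases $(ii)$ and $(iii)$ there are no half-lines, so no such tract meets an edge.
In case $(ii)$ all $m$ tracts of $F$ therefore lie in $G$, and in case $(iii)$, by symmetry, half of them do.
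\end{proof}

By Proposition~\ref{nev} we may identify $Y$ with the complex $\xi$-plane, and $g'=e^p$ with $\deg p=n$.
The inclusion of $G$ in $Y$ becomes a conformal map $\psi$ from $G$ onto a domain $\Omega\subset\C$, and
\begin{equation}\label{rep}
F=\exp\circ g\circ\psi,\qquad \log E=-p\circ\psi-\log\psi'\qquad\text{in } G.
\end{equation}

\subsection{The conformal type}
Since $\widehat G$ is closed in $Y$, we have $\psi(z)\to\infty$ as $|z|\to R$ in~$G$.
If $R$ were finite, then $1/\psi$ would tend to $0$ on a semicircle and would vanish identically by
the reflection principle. Hence $R=\infty$. This proves the first assertion of Theorem~\ref{main}.

\subsection{Finite order}
The map $\psi$ is univalent in~$H$. Put $K(z)=|z+i|^2/\im z$. Koebe's growth and distortion theorems give
$|\psi|\le CK^2$ and $\bigl|\log|\psi'|\bigr|\le C\log K$ in~$H$. With $k=2n+1$ we deduce from~\eqref{rep}
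and symmetry that
\[
\log|E(z)|\le C\,\frac{(|z|+1)^{2k}}{|\im z|^{k}}\quad\text{for } z\notin\R.
\]
A standard barrier argument removes the denominator. For $r\ge1$ consider the rhombus in which both
$|\arg(r-z)|$ and $|\arg(r+z)|$ are less than $\pi/(3k)$. There
$\re(r\pm z)^{-k}\ge\frac12|r\pm z|^{-k}$, and on each side of the rhombus
$|\im z|=|r\pm z|\sin(\pi/(3k))$ for one of the signs. Hence
\[
\log|E(z)|\le C'r^{2k}\re\left((r-z)^{-k}+(r+z)^{-k}\right)
\]
on the sides, with $C'$ independent of~$r$. The right side tends to $+\infty$ at the vertices $\pm r$, so
the inequality holds in the interior by the maximum principle. Thus $\log|E|\le O(r^k)$
on a disk about $0$ of radius comparable to $r$, and $E$ has finite order.

\subsection{Finitely many zeros and poles}\label{finite}
In case $(i)$, Hadamard's theorem now gives $E=Qe^P$ with real polynomials $P$ and $Q$, so that $F'/F=e^{-P}/Q$.
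If $P$ were constant, then $F$ would be rational or of the form $e^{az+b}$, and $F^{-1}$ would
have at most two singularities. So $P$ is not constant, and Lemma~\ref{count} yields $m=\deg P\ge1$. This proves~$(i)$.
Moreover, $\log E(z)\sim cz^m$ in closed subsectors of $H$, with $c\in\R\setminus\{0\}$.

\section{Second part of the proof: The shape of $\Omega$}\label{end}
In \S\S~\ref{chain}--\ref{asym} we consider cases $(ii)$ and $(iii)$. Every $P_e$ is then mapped homeomorphically onto a
half-plane by $g$, and $\Omega$ is the complement of the union of the~$P_e$.
We place the origin of the $\xi$-plane outside~$\Omega$.

\subsection{The attached half-planes and the tract they form}\label{chain}

\begin{lemma}\label{T}
There is a constant $C$ such that for every large $L$ some component $T$ of $\{|g|>L\}$ has the following properties:
\begin{enumerate}
\item[$(a)$] $P_e\setminus T$ is compact for every edge $e$;
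\item[$(b)$] $|\im g|\le C$ in $T\cap\Omega$;
\item[$(c)$] each point of $Z$ has a neighborhood whose intersection with $G$ is mapped into $T$ by~$\psi$.
\end{enumerate}
Moreover, $n\ge2$.
\end{lemma}
\begin{proof}
As we move to the right along the upper side of the real axis, $\arg F$ drops by $\pi$ at a zero and rises by $\pi$
at a pole. Zeros and poles alternate, so $\im f$ takes only two values on the upper edges. The same holds for the
lower edges in case~$(ii)$. Let $C$ be a bound for the moduli of these values.

Choose $M$ such that $\bigl|\log|a|\bigr|<M$ for all asymptotic values $a\in\C^*$ of~$F$. For $x\in Z$ let $\Delta_x$ be the component of
$\{|\log|F||>M\}$ containing~$x$. It is not a tract, so $F$ maps it conformally onto a disk about $0$ or~$\infty$.
Hence $f$ maps each component of $\Delta_x\cap G$ conformally onto a horizontal half-strip, whose two long sides
come from the two adjacent edges. In particular, $|\im f|\le C$ there.

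Let $N\subset Y$ be the union of all these half-strips and all the $P_e$. They form a chain in which
half-strips and half-planes alternate. On $\partial N$ we have $|\re g|\le M$ and $|\im g|\le C$.
So for $L>M+C$ the set $T=N\cap\{|g|>L\}$ is relatively open and closed in $\{|g|>L\}$.
It is also connected, because it meets each member of the chain in a connected set and
consecutive members are joined within~$T$. Thus $T$ is a component, and it satisfies $(a)$--$(c)$.

If $n\le1$, then $g$ is affine or of the form $b+e^{\alpha\xi+\alpha'}$. So for large $L$ the set $\{|g|>L\}$ is connected
and equals~$T$. Then $\bigl|\log|F|\bigr|\le L$ outside the domains $\Delta_x$, first in $G$ and then,
by symmetry and continuity, in the whole plane. Hence $F^{-1}$ has no singularity over $0$ or $\infty$,
contrary to the hypothesis.
\end{proof}

By Lemma~\ref{sing} we now have $m\ge2$ in case $(ii)$, while $m$ is even and $m\ge4$ in case~$(iii)$.

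\subsection{Comparison with a sector}
Let $\beta=2\pi-\pi/n$ and $\Sigma=\{0<\arg\xi<\beta\}$.

\begin{lemma}\label{sector}
After a rotation of the $\xi$-plane, the leading term of $p$ is $p_0(\xi)=i\kappa\xi^n$ with $\kappa>0$, and
for large $L$ the following statements hold.
\begin{enumerate}
\item[$(a)$] Some translate of $\Sigma$ is contained in $\Omega\setminus T$.
\item[$(b)$] For large $t$, the arc of $\Omega\cap\{|\xi|=t\}$ which meets the bisector of this translate
has angular measure at most $\beta+4t^{-1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the representation $g=b+e^q$ of Lemma~\ref{prim} for the nearest negative ray. Since $n\ge2$, we have
$q=p_0+O(|\xi|^{n-1})$. Let $S_1,\dots,S_n$ be the sectors of opening $\pi/n$ in which $\re p_0>0$.
At distance at least $d$ from their union, $\re p_0\le-\kappa d|\xi|^{n-1}$, where $\kappa$ is the modulus of the leading coefficient.
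Let $S_j'\supset S_j$ be obtained by moving $S_j$ backwards along its bisector by a sufficiently large distance.
Then $\re q\to-\infty$ as $\xi\to\infty$ outside $\bigcup S_j'$, and in particular along the sides of each~$S_j'$.
So $g$ is bounded outside $\bigcup S'_j$ and on these sides, and for large $L$ the domain $T$ lies in a single sector $S'=S_j'$.
We rotate so that $S_j$ becomes $S=\{-\pi/n<\arg\xi<0\}$. Then $p_0(\xi)=i\kappa\xi^n$.

The two sides of $S'$ are asymptotic curves of $g$ with finite limits. By Lemma~\ref{sing} their tails lie in~$\Omega$.
Hence only finitely many $P_e$ meet $\partial S'$. By Lemma~\ref{T}\,$(a)$, these finitely many lie in $S'$ apart
from a compact set, and all the others lie in $S'$ entirely. So a further translate of $S'$ contains both $T$
and $\C\setminus\Omega$. Its exterior is a translate of $\Sigma$, which proves~$(a)$.

Let $S^\circ$ be the set of all $\xi\in S$ of large modulus whose angular distance from the sides of $S$ is
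at least $|\xi|^{-1/3}$. This set is connected, and $\re q\to+\infty$ in it, so that $|g|>L$ there.
In $S'\setminus S^\circ$ we have $\log|g|\le O(|\xi|^{n-1/3})$. Now $\log|g/L|$ is positive in $T$ and vanishes on
$\partial T$, and $T$ lies in a sector of opening $\pi/n$. By the Phragm\'en--Lindel\"of principle, $T$ cannot be
contained in $S'\setminus S^\circ$. Hence $T\supset S^\circ$.

Consider the arc of $S\cap\{|\xi|=t\}$ on which the angular distance $\vartheta$ from one of the sides runs from $t^{-1/3}$ to
$2t^{-1/3}$. On this arc
\[
\im q=\pm\kappa t^n\cos n\vartheta+O(t^{n-1}),
\]
which varies by at least a constant multiple of $t^{n-2/3}$. So for large $t$ the arc contains a point where $e^q$
is purely imaginary. As $|e^q|$ is large, $|\im g|>C$ at this point. The point lies in $T$, so by
Lemma~\ref{T}\,$(b)$ it does not lie in~$\Omega$. There is such a point near each side of $S$, and $(b)$ follows.
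\end{proof}

\subsection{The asymptotics of $E$}\label{asym}
Let $\chi=\psi^{-1}$ in case $(iii)$ and $\chi=\sqrt{\psi^{-1}}$ in case $(ii)$, so that $\chi$ maps $\Omega$
conformally onto~$H$. Let $\xi\to\infty$ along the bisector of the sector in Lemma~\ref{sector}\,$(a)$.
Then $\psi^{-1}(\xi)$ cannot accumulate at a point of $\widehat G$, where $\psi$ is finite and continuous.
By Lemma~\ref{T}\,$(c)$ it cannot accumulate at a point of $Z$ either. So $\chi(\xi)\to\infty$, and
Lemma~\ref{angular} applies with $\beta/\pi=(2n-1)/n$. It gives $c_1>0$ such that
\[
\psi(z)\sim c_1z^{\rho/n},\qquad\text{where}\quad
\rho=\begin{cases}n-\frac12=m-\frac12&\text{in case }(ii),\\[2pt] 2n-1=m-1&\text{in case }(iii),\end{cases}
\]
as $z\to\infty$ in closed subsectors of~$H$. By Cauchy's formula this relation may be differentiated, so
$\log\psi'(z)=O(\log|z|)$ in such sectors. Now~\eqref{rep} yields $\log E(z)\sim-icz^\rho$ with $c=\kappa c_1^n>0$.

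\subsection{Completely regular growth}
Together with \S~\ref{finite}, we have shown in all three cases that $E$ has finite order and that
\begin{equation}\label{logE}
\log E(z)\sim\gamma z^\rho\quad\text{in closed subsectors of } H.
\end{equation}
Here $\rho=m$ and $\gamma\in\R\setminus\{0\}$ in case $(i)$, while $\gamma=-ic$ in the other cases. Put
\[
h(\theta)=\re\bigl(\gamma e^{i\rho|\theta|}\bigr)\quad\text{for }|\theta|\le\pi.
\]
Thus $h(\theta)=\gamma\cos\rho\theta$ in case $(i)$, and $h(\theta)=c\sin(\rho|\theta|)$ with $\rho>1$ otherwise.
In each case $h$ takes both signs. By symmetry and Lemma~\ref{crg}, $E$ has order $\rho$ and completely regular
growth, with $h_E=h$. The formula for zeros which are bounded above follows on replacing $z$ by $-z$.
In case $(iii)$ the two formulae agree because $\rho$ is odd.

If $\lambda(E)<\rho$, then by Hadamard's theorem $h_E$ is the indicator of the exponential of a polynomial
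and hence smooth. In cases $(ii)$ and $(iii)$ the function $h$ has a corner at $0$, so $\lambda(E)=\rho$.
This proves $(ii)$ and~$(iii)$.

Finally, $A$ has finite order by~\eqref{AE}. Differentiating~\eqref{logE} we obtain
\[
4A+\frac1{E^2}=-2(\log E)''-\bigl((\log E)'\bigr)^2\sim-\gamma^2\rho^2z^{2\rho-2}
\]
in closed subsectors of~$H$. Let $0<|\theta|<\pi$. If $h(\theta)>0$, then $1/E^2$ is negligible on the ray $\arg z=\theta$, and
$\log|A(re^{i\theta})|=O(\log r)$. If $h(\theta)<0$, then $1/E^2$ dominates, and
$\log|A(re^{i\theta})|\sim-2h(\theta)r^\rho$. By Lemma~\ref{crg}, $A$ has order $\rho$ and completely regular growth,
with $h_A=2\max\{-h_E,0\}$. This proves $(iv)$ and completes the proof of Theorem~\ref{main}. \qed

\end{document}
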